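\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Tame Gelfand-Tsetlin modules]{Combinatorial construction of all simple tame $\gl_n$-modules in characteristic different from two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any algebraically closed field of characteristic $p\neq2$ we construct explicitly all simple $\gl_n$-modules on which the Gelfand-Tsetlin subalgebra is diagonalizable. This extends the construction of Futorny, Ramirez and Zhang to positive characteristic and to critical tableaux, with no restriction on the $p$-character, and shows that the extended construction is exhaustive. For $p>0$ the modules come in families parametrized by tori. As an application we prove that their Gelfand-Tsetlin multiplicities are powers of two, with the sharp bound $2^{\lfloor n/p\rfloor}$.
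\end{abstract}

\maketitle

\section{Introduction}

Gelfand and Tsetlin \cite{GT} realized the simple finite dimensional complex $\gl_n$-modules on spaces of tableaux, with explicit formulas for the generators. The tableaux are eigenvectors of a commutative subalgebra $\Gamma\subset U(\gl_n)$, the Gelfand-Tsetlin subalgebra. A module on which $\Gamma$ is diagonalizable is called \emph{tame}. Thus the problem of extending the Gelfand-Tsetlin basis as far as possible is the problem of constructing all simple tame modules.

Over $\mathbb C$, the generic modules of \cite{DFO} and the finite dimensional modules were unified by Futorny, Ramirez and Zhang. Their Theorem II in \cite{FRZ} attaches a simple module $V(L)$ to each tableau $L$ satisfying the \emph{FRZ-condition}. The module $V(L)$ has multiplicities one, and the classical formulas hold in a basis of \emph{noncritical} tableaux (those without repeated entries in any row below the top). It is the only simple module containing $L$ with these properties. Subquotients of the modules of \cite{FRZ} are described in \cite{CPR}. Arbitrary simple Gelfand-Tsetlin modules over $\mathbb C$ are parametrized in \cite{KTWWY} through diagram algebras, and finite dimensional tame modules over the complex Yangian are classified in \cite{NT}.

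In characteristic $p$ the inequalities on which \cite{FRZ} is based lose their meaning, and less is known. Rational $GL_n$-modules with semisimple restrictions are studied in \cite{BKS}. For the parallel case of quantum groups at roots of unity, families of periodic, semiperiodic and atypical modules appear in \cite{AAC}. Recently Chang, Hou and Zhang \cite{CHZ} treated generic and $1$-singular tableaux at roots of unity, and noted that their method applies in characteristic $p$. Webster \cite{W} describes the relevant module categories by cylindrical diagram algebras. To our knowledge, the simple tame modules in positive characteristic have not been classified.

We work over an algebraically closed field $\kk$ of characteristic $p\neq2$. The movable entries of a tableau are regarded as particles on the cosets of $\Z$ in $\kk$, which are circles when $p>0$. An \emph{admissible datum} $D$ (Definition \ref{def-datum}) has two parts. Its \emph{core} consists of fixed walls and of particles subject to a cyclic form of the FRZ-condition. Its \emph{chains}, which exist only for $p>0$, are groups of particles that travel around the circles and overtake the others. Each chain has a speed and a parameter in $\kk^\times$. The datum is \emph{balanced} if its tableaux have rows of lengths $1,\dots,n$.

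\medskip
\noindent{\bf Theorem I.} For every balanced admissible datum $D$, the formulas \eqref{coeff} define a simple tame $\gl_n$-module $V(D)$, with a basis indexed by the states of $D$.
\medskip

The modules $V(L)$ of \cite{FRZ} correspond to $\kk=\mathbb C$ and to walls given by the top row. Our main result is the converse. It uses a normalization of the core and a discrete invariant, the \emph{type}, defined in Sections \ref{sec-data} and \ref{sec-appl}.

\medskip
\noindent{\bf Theorem II.} Every simple tame $\gl_n$-module is isomorphic to $V(D)$ for a balanced normal datum $D$. The module determines the type of $D$. The isomorphism classes of a given type with $r$ chains are in bijection with $(\kk^\times)^r$.
\medskip

In particular, for $p>0$ a tableau may lie in continuous families of simple tame modules. The uniqueness statement of \cite{FRZ} survives in the form of Corollary \ref{cor-unique}. The multiplicity one property holds exactly in the following range.

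\medskip
\noindent{\bf Theorem III.} If $p=0$ or $p>n$, all Gelfand-Tsetlin multiplicities of a simple tame $\gl_n$-module equal $1$. If $2<p\leq n$, they are powers of $2$ not exceeding $2^{\lfloor n/p\rfloor}$, and this bound is attained.
\medskip

We do not treat $p=2$. The proofs use division by $2$ and the fact that a circle has at least three points.

Several of our tools are borrowed. The relations of Section \ref{sec-local} are Drinfeld's relations \cite{Dr} decomposed along eigenspaces, as in \cite{MY}. The condition on the core is also the homogeneity condition of Kleshchev and Ram \cite{KR}, and the degree used in Section \ref{sec-bounded} imitates the grading of Khovanov-Lauda-Rouquier algebras. Formula \eqref{prod} is a form of the Drinfeld coproduct, see \cite{GTL}. The filtration argument in Proposition \ref{prop-peel} is the usual one for Yangians, see \cite{BT}.

\section{Notation and conventions}

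Fix $n\geq2$. Integers are identified with their images in $\kk$ when they occur in entries of tableaux. Let $E_{ij}$ be the matrix units, $e_k=E_{k,k+1}$ and $f_k=E_{k+1,k}$. Let $A_k(u)$ be the column determinant of $((u+j-1)\delta_{ij}-E_{ij})_{i,j\leq k}$. Its coefficients are central in $U(\gl_k)$, and the coefficients of $A_1(u),\dots,A_n(u)$ generate $\Gamma$.

A \emph{tableau} $L$ is a sequence of $n$ finite multisets in $\kk$, called rows. Let $a_k(u)$ be the monic polynomial whose roots form row $k$, and put $a_0=1$. We call $L$ a \emph{Gelfand-Tsetlin tableau} if $\deg a_k=k$ for all $k$. A $\gl_n$-module $V$ is tame if $V=\bigoplus V_L$, where $A_k(u)$ acts on $V_L$ by $a_k(u)$. The $L$ with $V_L\ne0$ form the \emph{support}, and the corresponding numbers $\dim V_L$ are the \emph{Gelfand-Tsetlin multiplicities}. Recall that for $p>0$ all simple modules are finite dimensional.

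A \emph{site} is a pair $(k,x)$ with $1\leq k\leq n-1$ and $x\in\kk$. The \emph{bond} $[k,x]$ joins its left \emph{end} $(k,x)$ to its right end $(k,x+1)$. Its \emph{flanks} are $(k+1,x)$ and $(k-1,x+1)$. If $(k,x)$ is drawn at abscissa $x+k/2$, the flanks lie directly above and below the bond. A \emph{track} consists of the sites and bonds with fixed $k$ and with $x$ in a fixed coset of $\Z$. Two tracks are \emph{adjacent} if they have the same coset and lie in consecutive rows.

For a tableau $L$ and $1\le k\le n-1$ put
\[
h_k(u)=\frac{a_{k+1}(u)\,a_{k-1}(u+1)}{a_k(u)\,a_k(u+1)} .
\]
For $s=[k,x]$ let $d_s(L)$, $\rho_s(L)$ and $h(s)$ be the order, the residue and (when finite) the value of $h_k$ at $x$. Thus $d_s(L)$ is the number of entries on the flanks of $s$ minus the number of entries at its ends. Let $L+s$ be obtained by replacing an entry $x$ of row $k$ by $x+1$, and $L-s$ by the opposite replacement. Put
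\[
\alpha=(0,1),\quad\beta=(1,-1),\quad\gamma=(-1,0),\quad\Omega=\{\alpha,\beta,\gamma\}\subset\Z\times\kk .
\]
Then $\alpha+\beta+\gamma=0$, and for any bonds $s,t$
\begin{equation}\label{change}
d_t(L+s)-d_t(L)=\begin{cases}-1,&t-s\in\Omega,\\ 1,&s-t\in\Omega,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In the first two cases we say that $s$ and $t$ are \emph{linked}.

\section{Tame modules and local relations}\label{sec-local}

\subsection{Systems}
Our induction will remove entries from tableaux, so we need a notion that allows rows of any length.

\begin{definition}
A \emph{system} is a space $V=\bigoplus V_L$, graded by tableaux, with operators $X_s\colon V_L\to V_{L+s}$ and $Y_s\colon V_L\to V_{L-s}$ for all bonds $s$ (zero if the target is undefined), subject to the following relations.
\begin{itemize}
\item[(R1)] $d_s(L)\geq-1$ on the support, and $[X_s,Y_t]=\delta_{st}\rho_s(L)$ on $V_L$.
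\item[(R2)] $X_s$ and $X_t$ commute if their rows differ by at least $2$, and
\begin{align*}
(x-y-1)X_{[k,x]}X_{[k,y]}&=(x-y+1)X_{[k,y]}X_{[k,x]},\\
(x-y)X_{[k,x]}X_{[k+1,y]}&=(x-y-1)X_{[k+1,y]}X_{[k,x]}.
\end{align*}
\item[(R3)] $[X_s,[X_{s'},X_t]]+[X_{s'},[X_s,X_t]]=0$ if $s,s'$ lie in row $k$ and $t$ in row $k\pm1$.
\item[(R4)] The $Y_s$ satisfy (R2) and (R3) with the order of all products reversed.
\end{itemize}
Subsystems and homomorphisms are understood to be graded.
\end{definition}

A \emph{move} is the restriction of some $X_s$ or $Y_s$ to some $V_L$, and a \emph{path} is a composable sequence of moves. By (R1), a $Y$-move can be commuted past an $X$-move at the cost of a path shorter by two. Hence every path is a combination of \emph{ordered} paths, in which all $X$-moves are made first. Note also that the reflection $[k,x]\mapsto[k,-x-k-1]$ carries (R2) and (R3) to the reversed relations.

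\subsection{Generic arrangements}
An \emph{arrangement} is a finite family of \emph{particles} and \emph{walls}. A particle $i$ sits at a site $(k,l_i)$. A wall $j$ is a pair $[r,l_j]$ with $0\leq r\leq n-1$; for $r\geq1$ it sits on the bond $[r,l_j]$. In the tableau of the arrangement, the particle $i$ contributes the entry $l_i$ to row $k$, and the wall $j$ contributes
\[
l_j,\ l_j-1,\ \dots,\ l_j-(k-r-1)
\]
to every row $k>r$. Given a row $k$, put
\[
(\varphi_j^+(u),\varphi_j^-(u))=\begin{cases}
(u-l_j,\ 1),& j\text{ a wall }[k,l_j]\text{ or a particle in row }k+1,\\
(\frac1{u-l_j},\ \frac1{u-l_j}),& j\text{ a particle in row }k,\\
(1,\ u-l_j),& j\text{ a particle in row }k-1,\\
(1,\ 1),&\text{otherwise,}
\end{cases}
\]
and $\varphi_j(u)=\varphi_j^+(u)\varphi_j^-(u+1)$. Then $h_k=\prod_j\varphi_j$.

Give each particle a \emph{speed} $\nu_i\in\Z$ and a parameter $\tau_i\in\kk^\times$. Walls have speed $0$. For a particle $i$ in row $k$ set
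\begin{equation}\label{coeff}
\begin{split}
c_i^+&=-\tau_i\prod_{j\neq i,\ \nu_j=\nu_i}\varphi_j^+(l_i)\cdot\Big(\prod_{\nu_j>\nu_i}\varphi_j\Big)(l_i),\\
c_i^-&=\tau_i^{-1}\prod_{j\neq i,\ \nu_j=\nu_i}\varphi_j^-(l_i)\cdot\Big(\prod_{\nu_j<\nu_i}\varphi_j\Big)(l_i-1).
\end{split}
\end{equation}
The products in large parentheses are formed as rational functions and then evaluated. To \emph{raise} or \emph{lower} $i$ is to replace $l_i$ by $l_i\pm1$ and multiply by $c_i^\pm$. Let $X_s$ be the sum of the raisings across $s$, and $Y_s$ the sum of the lowerings across $s$. If all $\nu_i=0$, all $\tau_i=1$, and the walls are the $[n-1,z]$ with $z$ in the top row, then \eqref{coeff} are the classical Gelfand-Tsetlin coefficients.

\begin{lemma}\label{lem-generic}
Suppose that $l_i-l_j\notin\Z$ for every particle $i$ and every $j\neq i$. Then the span of all arrangements obtained by integer shifts of the particles is a system. This holds over any field of characteristic $\ne2$.
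\end{lemma}

\begin{proof}
The poles of $h_k$ are simple. Raising $i$ across $s$ and lowering it again gives $-\prod_{j\neq i}\varphi_j(l_i)$, which equals $-\rho_s$ before the raising and $\rho_s$ after it.

For two particles we have $\varphi_j^+(l_i)=\pm\varphi_i^-(l_j)$ and $\varphi_j(l_i)=\pm\varphi_i(l_j-1)$, with constant signs. So $c_i^+$ and $c_j^-$ contain the same function of $l_i-l_j$, up to sign. Raising $i$ and lowering $j$ both increase $l_i-l_j$ by one, hence they commute. This proves (R1). The same identities show, for any speeds, that raising $j$ and then $i$ equals $\varphi_j(l_i-1)/\varphi_j(l_i)$ times raising $i$ and then $j$. This gives (R2) for two particles. If one particle is raised twice, the corresponding coefficient in (R2) is zero.

In (R3) let $s=[k,x]$, $s'=[k,x']$, let $j$ be the particle crossing $t$, and put $\xi=\varphi_j(x)$, $\xi'=\varphi_j(x')$. The terms in which $s'$ is crossed before $s$ sum to a multiple of
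\[
\xi\xi'-2\xi'(\xi-1)+(\xi-1)(\xi'-1)=x'-x+1 .
\]
This vanishes if one particle makes both steps. Otherwise the multipliers for the two orders of $s',s$ are in the ratio $(x-x'+1):(x-x'-1)$, and the two sums cancel. For lowering all ratios are inverted, and (R4) follows in the same way.
\end{proof}

\subsection{Systems and modules}

\begin{lemma}\label{lem-lie}
Let a Lie algebra be generated by $z_k^r$, $1\leq k<n$, $r\geq0$. Suppose that $[z_k^r,z_j^m]=0$ for $|k-j|\neq1$, that $[z_k^r,z_{k+1}^m]$ depends only on $k$ and $r+m$, and that $[z_k^r,[z_k^{r'},z_j^m]]=0$. Then it is spanned by the elements $z_{ab}^r=[z_b^0,[\dots,[z_{a+1}^0,z_a^r]]]$, $a\leq b$.
\end{lemma}

\begin{proof}
A commutator of generators with consecutive indices $a,\dots,b$, in this order, does not depend on the bracketing. It therefore depends only on the sum of the superscripts. It remains to show that it commutes with $z_k^r$ for $a\leq k\leq b$. This is immediate for $k=a,b$. For $a<k<b$ it reduces to $[[z_{k-1}^l,z_k^{r'}],[z_k^r,z_{k+1}^m]]=0$. Here we may assume $r=r'=0$, and then the left side is $-\frac12(\ad z_k^0)^2[z_{k-1}^l,z_{k+1}^m]=0$.
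\end{proof}

The same proof with all superscripts zero shows that the Chevalley-Serre relations present $\gl_n$, and its strictly upper triangular subalgebra, for $p\neq2$.

\begin{proposition}\label{prop-equiv}
Tame $\gl_n$-modules are the same as systems supported on Gelfand-Tsetlin tableaux, via $e_k=\sum_xX_{[k,x]}$ and $f_k=\sum_xY_{[k,x]}$.
\end{proposition}

\begin{proof}
Let $\omega_k\in\Gamma$ be the element acting by $\sum l(l-1)/2$, summed over row $k$. Put $e_k^r=(\ad\omega_k)^re_k$ and $f_k^r=(-\ad\omega_k)^rf_k$. Let $1+\sum_{r\geq0}H_k^ru^{-r-1}$ be obtained from $h_k(u)$ by replacing each $a_j$ by $A_j$. We claim that $e_k,f_k$ commute with $A_j(u)$ for $j\neq k$, that
\begin{gather}
e_k-A_k(u)e_kA_k(u)^{-1}=\sum_{r\ge0}\frac{e_k^r}{u^{r+1}},\qquad
f_k-A_k(u)^{-1}f_kA_k(u)=\sum_{r\ge0}\frac{f_k^r}{u^{r+1}},\label{id1}\\
[e_k^r,f_j^m]=\delta_{kj}H_k^{r+m},\label{id2}
\end{gather}
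and that the moments of (R2)--(R4) hold. By moments we mean the identities obtained by multiplying a relation by a monomial in the positions, summing, and writing $e_k^r$ for $\sum x^rX_{[k,x]}$ and $f_k^r$ for $\sum x^rY_{[k,x]}$.

Over $\mathbb C$ the classical formulas make the span of the integer shifts of a generic Gelfand-Tsetlin tableau a tame module, with $A_k(u)$ acting by $a_k(u)$ \cite{DFO}. By Lemma \ref{lem-generic} the claimed identities hold on these modules. Their matrix coefficients are rational in the entries, so this persists when the top row is specialized. The modules so obtained contain the generic Verma modules, whose annihilators intersect in zero. Hence the identities hold in the enveloping algebra over $\Z[1/2]$, and so over $\kk$.

Let $V$ be tame. If $e_k$ has a nonzero component $V_L\to V_{L'}$ and $x$ is the change of $\omega_k$, then \eqref{id1} gives $a_k'(u)/a_k(u)=(u-x-1)/(u-x)$. So $L'=L+[k,x]$. This defines the $X_s$, and similarly the $Y_s$. Relations (R2)--(R4) follow from their moments by interpolation. In the same way \eqref{id2} gives $[X_s,Y_t]=0$ for $s\neq t$ and $h_k(u)=1+\sum_x[X_{[k,x]},Y_{[k,x]}]/(u-x)$. This is (R1).

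Conversely, given a system, let $E_{kk}$ act by $k-1$ plus the sum of row $k$ minus the sum of row $k-1$. Summing (R1)--(R4) gives the Chevalley-Serre relations. Clearly $A_1$ acts by $a_1$. If $A_j$ acts by $a_j$ for $j\leq k$, then \eqref{id2} and (R1) show that $A_{k+1}$ acts by $a_{k+1}$.
\end{proof}

\subsection{Words}
A \emph{word} $s_1\cdots s_m$ is a sequence of bonds. It acts on a system as $X_{s_m}\cdots X_{s_1}$, so it is read in the order of application. Relations (R2) and (R3) give three rules.
\begin{itemize}
\item[(W1)] $st=0$ if $s=t$ or $s-t\in\Omega$.
\item[(W2)] Distinct unlinked letters commute up to a nonzero factor.
\item[(W3)] Suppose that $s-r$ and $t-s$ are distinct elements of $\Omega$. Then each of $rst$, $str$, $trs$ is a linear combination of the other two.
\end{itemize}
Indeed, in (W3) the other three orders vanish by (W1), and the coefficients in (R3) are $1$ and $-2$.

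Fix a bond $s$ and label the box $(i,j)$, $i,j\geq0$, by $s+i\beta+j\gamma$. The row of the label determines the diagonal $i-j$. A \emph{Young word} lists the labels of a Young diagram in an order in which its boxes can be added one by one.

\begin{lemma}\label{lem-young}
A word not containing $s+\alpha$ is either a Young word or a linear combination of its rearrangements that do not begin with $s$.
\end{lemma}

\begin{proof}
Two addable boxes of a diagram lie on diagonals at distance at least $2$. So all Young words of a diagram $\lambda$ are nonzero multiples of one word $w_\lambda$. Let $J$ be the span of the words not beginning with $s$. We show by induction on $|\lambda|$ that $w_\lambda t\in J$ whenever this word avoids $s+\alpha$ and $t$ labels no addable box. Only rearrangements will be used. The case $\lambda=\emptyset$ is clear.

Let $b$ be a removable box, and denote its label also by $b$. If $bt=0$ by (W1), we are done. If (W2) applies to $b,t$, we apply the induction hypothesis to $w_{\lambda-b}\,t$. So assume that $t-b\in\Omega$ for every removable $b$.

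Suppose that $t=b+\beta$ for a removable $b=(i,j)$. Since $(i+1,j)$ is not addable, $b'=(i,j-1)$ is a removable box of $\lambda-b$. The case $t=b+\gamma$ is symmetric. Otherwise all removable boxes have the label $t-\alpha$, so $\lambda$ is a rectangle with corner $b$. It is not a single box, as $t\neq s+\alpha$, and we choose a neighbour $b'$ of $b$ removable from $\lambda-b$.

In each case (W3) applies to $b'bt$. So $w_\lambda t$ is a combination of $w_\mu btb'$ and $w_\mu tb'b$, where $\mu=\lambda-b-b'$. The box $b'$ is addable to $\mu$, and the bonds $b,t$ differ from $b'$ and lie in its row or a neighbouring one. Hence neither labels an addable box of $\mu$, and both words lie in $J$.
\end{proof}

\begin{corollary}\label{cor-alt}
In a word acting by a nonzero operator, both $s+\alpha$ and $s-\alpha$ occur between any two occurrences of $s$. The same holds for products of the $Y_s$.
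\end{corollary}

\begin{proof}
Take a shortest nonzero word $s\cdots s$ avoiding $s+\alpha$. It is not a Young word, since a diagram with a second box $(m,m)$ labelled $s$ contains the box $(m-1,m-1)$ labelled $s+\alpha$. By Lemma \ref{lem-young} some nonzero rearrangement does not begin with $s$, and it contains a shorter word of the same kind. This is a contradiction. The other statements follow by reversal and reflection.
\end{proof}

\section{Admissible data}\label{sec-data}

A \emph{guard} of a bond is a wall on it or a particle on one of its flanks. A step of a particle across a bond is \emph{unguarded} if the bond has no guard.

\subsection{Chains}
Let $p>0$. A \emph{chain} $G$ is a set of tracks with the same coset in consecutive rows $a,\dots,b$. Put one particle on each of its tracks and ignore all other particles and walls. After choosing an origin in the coset, the positions of these particles are identified with $\Lambda/p\Z\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and
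\[
\Lambda=\{(y_a,\dots,y_b)\in\Z^{b-a+1}\mid 1\leq y_k-y_{k+1}\leq p\}.
\]
The unguarded steps become the unit steps inside $\Lambda$.

\begin{lemma}\label{lem-chain}
If $\by\leq\mathbf z$ coordinatewise in $\Lambda$, there is a sequence of unguarded right steps from $\by$ to $\mathbf z$. Any two such sequences are related, through such sequences, by transpositions of consecutive steps.
\end{lemma}

\begin{proof}
Among the $k$ with $y_k<z_k$, one minimizing $y_k+2k$ can be increased inside $\Lambda$. This gives existence. Two different right steps possible at $\by$ can be made one after the other in either order. The second claim follows by induction on the length.
\end{proof}

\subsection{Cores}
Now let $p$ be arbitrary. A \emph{core} is an arrangement with at most one particle on each site.

\begin{definition}
A core is \emph{separated} if the bonds between any two consecutive particles of a track have at least two guards in total. For $p>0$, a track with $v\geq2$ particles has $v$ such gaps, and there is no condition for $v=1$.
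\end{definition}

In a separated core an unguarded step leads to a vacant site and does not change the number of guards in any gap. Let $\B$ be the set of cores obtained by sequences of unguarded steps, with particles unlabelled. The core is \emph{reduced} if every site is vacant in some member of $\B$. It is \emph{anchored} if every maximal sequence of adjacent occupied tracks contains a track with a wall.

\begin{lemma}\label{lem-anchor}
For $p>0$, a separated core is anchored if and only if sequences of unguarded right steps have bounded length. In that case the net displacement on each track along a closed sequence of unguarded steps is zero.
\end{lemma}

\begin{proof}
A particle cannot pass a wall on its track or a particle on an adjacent track. So in an anchored core all displacements are bounded. Repeating a closed sequence gives the last claim.

Now take a maximal sequence of adjacent occupied tracks without walls, with $v_k$ particles in row $k$. If $v_k\geq2$, separation gives $v_{k-1}+v_{k+1}\geq2v_k$. This fails at the lowest row where $v_k$ is maximal. So all $v_k=1$, and these particles can move right indefinitely by Lemma \ref{lem-chain}.
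\end{proof}

\begin{definition}\label{def-datum}
An \emph{admissible datum} $D$ consists of a separated core and, if $p>0$, a finite family of chains $G$ with distinct speeds $\nu_G\in\Z\setminus\{0\}$ and parameters $\tau_G\in\kk^\times$. We require the following.
\begin{itemize}
\item[(i)] No track of a chain carries a particle of the core.
\item[(ii)] A track lies in at most two chains. If it lies in two, their speeds have opposite signs and every bond of the track carries a wall. Such a track is called \emph{doubled}.
\end{itemize}
The datum is \emph{normal} if the core is reduced and, for $p>0$, anchored. A \emph{state} of $D$ is a member of $\B$ together with one particle, in any position, on each track of each chain. The datum is \emph{balanced} if the tableaux of its states are Gelfand-Tsetlin tableaux.
\end{definition}

\section{Admissible modules}

Let $V(D)$ have the states of $D$ as a basis, graded by their tableaux. Core particles have speed $0$, and the particles of $G$ have speed $\nu_G$. We put $\tau_i=\tau_G$ for the lowest particle of $G$ and $\tau_i=1$ otherwise. Define $X_s$ and $Y_s$ by \eqref{coeff}, with two conventions:
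\begin{itemize}
\item[(a)] a particle does not cross a bond that has a guard of its own speed;
\item[(b)] the slower particle of a doubled track is never raised.
\end{itemize}
The remaining coefficients are finite. The only possible pole arises in lowering the faster particle of a doubled track, and it is cancelled by a wall.

\begin{theorem}\label{thm-system}
For every admissible datum, $V(D)$ is a system.
\end{theorem}

\begin{proof}
The inequality $d_s\geq-1$ follows from separation and from (i), (ii). We obtain the other relations by degeneration. Fix a state and number its particles. Over $\kk((\varepsilon))$ replace $l_i$ by $l_i+\varepsilon_i$. Here $\varepsilon_i=b_i\varepsilon^2$ if $\nu_i>0$ and $\varepsilon_i=b_i\varepsilon^4$ otherwise, with distinct $b_i\in\kk^\times$, and $\varepsilon_j=0$ for walls. Lemma \ref{lem-generic} gives a system. We continue to describe its moves by the unperturbed positions.

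Let $i$ be a particle, and let $j$ be a wall on its track or a particle on the adjacent track above it, with $\nu_j=\nu_i$. Let $2m$ be the valuation of $\varepsilon_i-\varepsilon_j$. A move changing $l_i-l_j$ from $0$ to $1$ contains the factor $\pm(\varepsilon_i-\varepsilon_j)$. Multiply it by $\varepsilon^{-m}$, and multiply a move changing $l_i-l_j$ from $1$ to $0$ by $\varepsilon^m$. This preserves the relations, because the factor acquired by a path depends only on its start and on the displacements of the particles. After doing so for all such pairs, each guard with the speed of the moving particle contributes valuation $m>0$.

Every move of a chain particle now has a regular coefficient, whose value at $\varepsilon=0$ is its coefficient in $V(D)$. Only a doubled track, with faster particle $i$ and slower particle $j$, needs comment. In raising $j$, a wall contributes valuation $4$ and the possible pole has order $2$, which gives (b). In lowering $i$, a wall and the pole together contribute $\varepsilon_i/(\varepsilon_i-\varepsilon_j)$, which tends to $1$.

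For a move of a core particle, let $\eta$ be the number of guards of speed $0$ minus the number of other core particles at the ends of the bond. Thus $\eta=d_s+1$, computed for the core alone. The valuation of the move is at least twice the number of these guards, minus four times the number of other core particles on the site being left. Along a path between two states, coincidences of core particles are created and destroyed equally often. So the path has valuation at least $2\sum\eta$.

If a move starts or ends in $\B$, then $\eta\geq0$ by separation, with equality exactly for unguarded steps of the core. If it starts one step away from $\B$, then $\eta\geq-1$ by \eqref{change}. Hence a path of at most three moves between two states has positive valuation whenever it leaves the set of states or violates (a). Every other such path specializes to the corresponding path of $V(D)$.

Now take a relation, sum it over all perturbed bonds that specialize to the given bonds, keep the terms ending in a given state, and put $\varepsilon=0$. This gives the relation in $V(D)$. For (R1) we also use that the sum of the residues at the poles specializing to $x$ specializes to the residue at $x$.
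\end{proof}

Let $M=M_G(\tau)$ be the system of the datum with empty core and a single chain $G$ with parameter $\tau$. Suppose that $G$ is the fastest chain of $D$ and that $\nu_G>0$. Put $V'=V(D\setminus G)$. Then $V(D)=M\otimes V'$, where tableaux are united row by row, and
\begin{equation}\label{prod}
X_s=X_s^M\otimes1+h^M(s)\otimes X_s',\qquad Y_s=Y_s^M\otimes h'(s)+1\otimes Y_s'.
\end{equation}
Here $X_s'=0$ for $s\in G$, and $X^M_s=Y_s^M=0$ for $s\notin G$. The corresponding terms are omitted. Similarly, if $G$ is the slowest chain, $\nu_G<0$, and $G$ has no doubled track, then $Y_s'=0$ for $s\in G$ and
\begin{equation}\label{prod2}
X_s=X_s^M\otimes h'(s)+1\otimes X_s',\qquad Y_s=Y_s^M\otimes1+h^M(s)\otimes Y_s'.
\end{equation}

\begin{theorem}\label{thm-simple}
The system $V(D)$ is simple.
\end{theorem}

\begin{proof}
If there are no chains, distinct states have distinct tableaux and every unguarded step has a nonzero coefficient. So $V(D)$ is simple.

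Suppose that some chain has positive speed, and use \eqref{prod}. By Lemma \ref{lem-chain} any position of $G$ is carried to any other by a nonzero word in which every particle moves. Such a word kills all other positions. Hence the $X_s$, $s\in G$, generate $\End M\otimes1$. For $s\notin G$ we have $h^M(s)\ne0$ in some position. Taking diagonal matrix entries in \eqref{prod}, we see that $1\otimes X'_s$ lies in the algebra generated by the $X_t$, and $1\otimes Y_s'$ in the algebra generated by all operators. So every subsystem is $M\otimes V''$ for a subsystem $V''\subset V'$, and we conclude by induction. If all chains have negative speed, we argue in the same way with \eqref{prod2}.
\end{proof}

Theorem I follows from Theorems \ref{thm-system}, \ref{thm-simple} and Proposition \ref{prop-equiv}.

\section{Simple tame modules}

A system is \emph{right bounded} if all sufficiently long products of the $X_s$ vanish, and \emph{left bounded} if the same holds for the $Y_s$. We first show that a simple system in positive characteristic which is not bounded splits off a chain.

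\subsection{Removal of a chain}
In this subsection $p>0$ and $V$ is a simple finite dimensional system. A \emph{run} is a sequence $s,s+\alpha,s+2\alpha,\dots$. The \emph{trace} of a word on a track is the subsequence of its letters on that track.

\begin{lemma}\label{lem-run}
Suppose that arbitrarily long runs are traces of nonzero words on a track $C$ in row $k$. Then $V=\bigoplus_{(k,y)\in C}V_y$, where the $V_y$ are graded subspaces with the following properties.
\begin{itemize}
\item[(i)] For $s\notin C$, the operators $X_s$ and $Y_s$ preserve each $V_y$.
\item[(ii)] For $s=[k,y]\in C$, the operator $X_s$ maps $V_y$ to $V_{y+1}$ and kills the other summands. Moreover $Y_s=Y_s^0+Y_s^1$, where $Y_s^0$ preserves all summands, while $Y_s^1$ maps $V_{y+1}$ to $V_y$ and kills the others.
\item[(iii)] Each $V_y$ is a sum of images of words containing $[k,y-1]$ as their last letter on $C$.
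\end{itemize}
\end{lemma}

\begin{proof}
By Corollary \ref{cor-alt}, if $p$ consecutive letters of the trace of a nonzero word form a run, then the whole trace is a run. Call a word \emph{long} if its trace is a run of length at least $N$. Let $V_y$ be the sum of the images of the long words whose trace ends with $[k,y-1]$, and let $K$ be the common kernel of all long words. Choose $N>2p$ so large that these spaces are the same for all thresholds $\geq N-1$.

Appending a letter to a long word, at either end, gives a long word or zero. Commuting $Y_s$ through a long word produces extra terms in which one letter $s$ is deleted. For $s\in C$ such a term vanishes unless the deleted letter is the first or last one of the trace. This gives the inclusions in (i) and (ii), and shows that $\sum V_y$ and $K$ are subsystems. So $\sum V_y=V$ and $K=0$.

A long word whose trace begins with $[k,y]$ kills $V_z$ for $z\neq y$. Thus a relation $\sum v_y=0$ with $v_y\in V_y$ forces every $v_y$ to lie in $K$, and the sum is direct.
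\end{proof}

\begin{proposition}\label{prop-peel}
If $V$ is not right bounded, then $V\simeq M_G(\tau)\otimes V'$ with the action \eqref{prod}, for some $G$, $\tau$ and a simple system $V'$ with $X'_s=0$ for $s\in G$. If $V$ is not left bounded, the same holds with \eqref{prod2} and $Y'_s=0$ for $s\in G$.
\end{proposition}

\begin{proof}
We prove the first statement. The second is proved by interchanging $X$ with $Y$ and right with left. Let $G$ be a minimal set of tracks whose bonds form arbitrarily long nonzero words. By (W2), $G$ is a chain, say in rows $a,\dots,b$.

\emph{Step 1: long runs.} Put $Z_k^r=\sum x^rX_{[k,x]}$, summed over the coset of $G$, and $Z_k=Z_k^0$. Consider the algebra with generators $Z_k^r$ defined by the moments of (R2) and (R3). Filter it by giving $Z_k^r$ degree $r$. In the associated graded algebra $[Z_k^r,Z_j^m]$ depends only on $k,j$ and $r+m$, and so vanishes for $j=k$. The hypotheses of Lemma \ref{lem-lie} follow. Hence every word in the bonds of $G$ is a combination of ordered monomials in the commutators $Z_{ij}^r$, $a\leq i\leq j\leq b$, with the same number of letters from each row. We order the factors so that those with equal $(i,j)$ stand together. For $(i,j)\neq(a,b)$, long products of such factors vanish by minimality of $G$. So there are arbitrarily long nonzero products of the $Z_{ab}^r$.

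Put $T=Z_{ab}^0$, and let $T_{k,y}$ be this commutator with $Z_k$ replaced by $X_{[k,y]}$. Then $T=\sum_yT_{k,y}$ for each $k$, and $Z_{ab}^r=\sum_yy^rT_{a,y}$. Up to sign, $T_{k,y}$ is obtained from $X_{[k,y]}$ by applying the operators $\ad Z_j$ one at a time, moving away from row $k$. By (R3), $(\ad Z_j)^2$ kills the element to which $\ad Z_j$ is being applied. So $\frac12(\ad Z_j)^2$ carries quadratic relations among these elements to the same relations among the new ones. Therefore, for fixed $k$, the $T_{k,y}$ satisfy the first displayed relation of (R2).

A nonzero product of more than $p$ of them, with $k$ fixed, must follow a run. Indeed, partially order the factors by the relation generated by ``earlier, with equal or neighbouring index''. A covering pair can be made consecutive by (W2), so its indices are $y,y+1$ by (W1). Thus the poset is a disjoint union of runs. One of them contains a repeated index, hence all indices, hence all factors.

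For large $N$ prime to $p$, the runs of length $N$ change row $a$ in different ways. So $T^N\neq0$. Expanding $T^N$ along any row shows that Lemma \ref{lem-run} applies to every track of $G$. The projections of one decomposition preserve the image of any word, so they preserve the other decompositions. We obtain $V=\bigoplus V_\by$, indexed by the positions $\by$ of $G$. Comparing components in (R1), we see that $Y_s^0$ commutes with every $X_t$ and that $[X_t,Y_s^1]=\delta_{st}\rho_s$ for $s\in G$.

\emph{Step 2: central elements.} For a subchain $H\subset G$ let $T_H$ be the analogue of $T$, and put $R=T_H^p$. The nonzero words in $R$ go once around each track of $H$, so $R$ preserves every $V_L$ and $V_\by$. The $Z_k$ satisfy the Serre relations, so $[R,Z_k]=(\ad T_H)^pZ_k=0$ for all $k$. Hence $R$ commutes with the $X_s$ in the coset of $G$. It also commutes with the other $X_s$, because the factors in (R2) telescope to $1$ around a track.

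It follows that $[R,Y_s]$ commutes with every $X_t$, so it preserves the $V_\by$ by Lemma \ref{lem-run}(iii). For $s\in G$ it equals $[R,Y_s^1]$, which shifts $\by$, so it vanishes. For $s\notin G$ it vanishes by (R1). By Schur's lemma $R$ is a scalar. Thus $T$ is invertible, and $T_H^p=0$ for $H\neq G$.

\emph{Step 3: the moves of $G$.} In the rest of the proof, guards are taken among the particles of $G$. On $V_\by$ consider the words using each bond $s_k=[k,y_k]$ once. Put $\kappa_k=y_k-y_{k+1}$ if $s_k$ precedes $s_{k+1}$, and $\kappa_k=y_k-y_{k+1}-1$ otherwise. By (R2), each such word is $\prod\kappa_k$ times one fixed operator. Expanding the commutator $T$ shows that this operator is $\pm T$. The product $\prod\kappa_k$ is nonzero exactly when all steps of the word are unguarded. Every unguarded right step begins such a word. Hence it is injective, and it is bijective because it lies on a closed sequence of such steps.

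Suppose instead that the step of the particle in row $k$ is guarded. Let $H$ be the largest subchain containing this particle and none of its guards. By the same computation for $H$, the restriction of $T_H^p$ to $V_\by$ is a nonzero multiple of a word that begins with $s_k$ and has no step guarded within $H$. The particles outside $H$ do not move and guard only $s_k$, which occurs once. So all later steps are bijective. As $T_H^p=0$, the guarded step is zero.

On $M_G(\tau)$ we have $T^p=\pm\tau^p$. Choose $\tau$ so that this is the scalar found in Step 2, and put $M=M_G(\tau)$. Divide each unguarded step of $V$ by its coefficient in $M$. By (R2) and Lemma \ref{lem-chain}, the resulting isomorphism along a sequence of right steps depends only on its endpoints in $\Lambda$. From $\by$ to $\by+p\mathbf1$ it is the identity. So all $V_\by$ are identified with one space $V'$, and $V=M\otimes V'$ with $X_s=X_s^M\otimes1$ for $s\in G$. We grade $V'$ by deleting the entries $y_k$ from the tableaux. Then $h_k=h_k^Mh_k'$.

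\emph{Step 4: the other operators.} The operators $Y_s$ for $s\notin G$ and $Y_s^0$ for $s\in G$ commute with $\End M\otimes1$. So they have the form $1\otimes Y_s'$.

For $s=[k,x]\notin G$, let $X(\by)\in\End V'$ be the restriction of $X_s$ to $V_\by$. If an unguarded right step of the particle $j$ leads from $\by$ to $\by'$, then (R2) reads
\[
\varphi_j(x)X(\by')=\varphi_j(x-1)X(\by).
\]
If the track of $s$ is not adjacent to $G$, these factors are finite and nonzero, so $X(\by)/h^M(s)$ is constant. Otherwise $h^M(s)=\varphi_j(x)$ for an end particle $j$, and $X(\by)$ depends only on the position of $j$. The relation shows that $X(\by)$ vanishes at the one position where $\varphi_j(x)=0$, and that $X(\by)/\varphi_j(x)$ is constant on the other $p-1$ positions. In both cases $X_s=h^M(s)\otimes X_s'$. Put $X'_s=0$ for $s\in G$.

Let $s=[k,y_k]\in G$, and let $\by'$ result from $\by$ by the step across $s$. If this step is unguarded, then $h_k^M$ has a pole at $y_k$, so $h_k'$ is regular there by (R1). On $V_{\by'}$ we then have $Y_s^1=-\rho_sX_s^{-1}=Y_s^M\otimes h'(s)$. Suppose that the step is guarded by $j$. From $\by$, make unguarded right steps with the particles on the same side of row $k$ as $j$, ending with the first step of $j$. This word is injective on $V_\by$ and commutes with $Y_s^1$. It kills $V_{\by'}$, where its last step is guarded. So $Y_s^1=0$ on $V_{\by'}$, in agreement with (a). This proves \eqref{prod}.

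\emph{Step 5: $V'$ is a simple system.} For the bonds $s\notin G$ occurring in any one relation, there is a position $\by$ with all $h^M(s)\neq0$. Indeed, each particle has to avoid at most two sites, and $p\geq3$. Restricting to $V_\by$ gives (R2) and (R3) for the $X'_s$, and (R1) for $s\notin G$. For $s\in G$, (R1) holds since $X'_s=0$ and $h'_k$ is regular. A relation in (R4) has at most two letters on each track, so its component preserving $\by$ involves no $Y_s^1$. This component is (R4) for $V'$. Finally, a subsystem $V''\subset V'$ gives a subsystem $M\otimes V''$, so $V'$ is simple.
\end{proof}

\subsection{Systems without chains}\label{sec-bounded}
For $p=0$ we use the following theorem \cite{FO}: each character of $\Gamma$ occurs in only finitely many simple $\gl_n$-modules, up to isomorphism, and with finite multiplicity in each.

\begin{proposition}\label{prop-core}
Let $V$ be a simple system. Assume either that $p>0$ and $V$ is finite dimensional and bounded on both sides, or that $p=0$ and $V$ is a $\gl_n$-module. Then $V\simeq V(D)$ for a normal datum without chains. This datum, up to the choice of a member of $\B$, is determined by the support of $V$.
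\end{proposition}

\begin{proof}
\emph{Step 1: nonzero moves occur only at poles.} Give a move across $s$ from $L$ the degree $d_s(L)+1\geq0$. By \eqref{change}, relation (R1) is homogeneous. If $p>0$, nonzero ordered paths have bounded length, so all nonzero paths have bounded degree. The moves of positive degree then generate a nilpotent ideal, and they vanish because $V$ is simple.

Let $p=0$. In a relation of (R2) or (R3), all words not killed by (W1) and (W2) have the same degree. Indeed, for three pairwise linked letters these are the three words of (W3), whose degrees agree by \eqref{change}. In the other cases all surviving words have each linked pair in the same order. The same holds for (R4). So multiplying each move by $q^{\deg}$, $q\in\kk^\times$, gives a simple module with the same support. Only finitely many isomorphism classes arise. Hence every closed path of positive degree has trace zero on $V_L$. These paths span an ideal in the algebra spanned by all closed paths at $L$, which is $\End V_L$ by Burnside's theorem. So this ideal is zero. By simplicity any nonzero move extends to a nonzero closed path, and again the moves of positive degree vanish.

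\emph{Step 2: the number of entries at a site varies by at most one.} Otherwise take a shortest nonzero path along which the number of entries at $(k,x)$ grows by at least two. By minimality, its $X$-moves commute with its $Y$-moves, and every such reordering begins and ends with a move into $(k,x)$. By Corollary \ref{cor-alt} both kinds of moves occur. Making the $Y$-moves first shows that the first $Y$-move is $Y_{[k,x]}$ and the last $X$-move is $X_{[k,x-1]}$. Making the $X$-moves first then shows that
\[
Y_{[k,x]}X_{[k,x-1]}=X_{[k,x-1]}Y_{[k,x]}\neq0
\]
on some $V_L$. By Step 1, $d_{[k,x]}=-1$ both at $L$ and at $L+[k,x-1]$. This contradicts \eqref{change}.

Let $L^0$ be the largest tableau contained, row by row, in all tableaux of the support. It contains their common top row. Regard the remaining entries as particles. There is at most one on each site, and every site is sometimes vacant. Put $w_s=d_s(L^0)$. If $\mathrm{fl}_s$ and $\mathrm{en}_s$ count the occupied flanks and ends of $s$, then
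\[
d_s=w_s+\mathrm{fl}_s-\mathrm{en}_s .
\]
If $d_s=-1$, then by (R1) some move across $s$ is nonzero. In that case $\mathrm{en}_s=1$, and the move is bijective, with inverse proportional to the opposite move. Consequently
\begin{equation}\label{ineq}
w_s+\mathrm{fl}_s\geq0,\qquad\text{and}\qquad w_s+\mathrm{fl}_s\geq2\ \text{ if }\ \mathrm{en}_s=2 .
\end{equation}

\emph{Step 3: $w_s\geq0$.} Suppose that $w_s<0$. Each flank of $s$ is sometimes vacant. So \eqref{ineq} shows that $w_s=-1$, that the flanks are never both vacant, and that the ends are never both occupied.

Take a shortest nonzero path from a tableau with one flank vacant to a tableau with the other flank vacant. Its first move fills the first flank, its last move vacates the second, and both are occupied in between. By minimality its $X$-moves commute with its $Y$-moves. Only one move fills the first flank, so all moves are of one kind. Reversing the path if necessary, we may assume that it is a word. Up to interchanging $\beta$ and $\gamma$, the word begins with $r=s+\beta$ and ends with $s-\beta$. It avoids $r+\alpha$, which would vacate the first flank. Every rearrangement that is nonzero on the initial space is again a shortest path, so it begins with $r$. By Lemma \ref{lem-young} the word is a Young word for $r$.

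A box labelled $s-\beta$ has the form $(i,i+2)$ with $i=-2$ in $\kk$. So $p>0$ and $i\geq1$. The diagram then contains the boxes $(0,1)$ and $(i,i+1)$, added in this order, with labels $s-\alpha$ and $s+\alpha$. The letter $s$ does not occur, since $d_s\geq0$ while both flanks are occupied. So the left end of $s$ stays occupied after the move $s-\alpha$, and the right end is occupied just before the move $s+\alpha$. This is a contradiction.

\emph{Step 4: identification.} Put $w_s$ walls on each bond $s$, and take a wall $[0,z]$ for each entry $z$ of the first row of $L^0$. The tableau of these walls has the same $a_1$ and $h_k$ as $L^0$, so it equals $L^0$. The tableaux of the support are now tableaux of cores, and the nonzero moves are exactly the unguarded steps to vacant sites. If a gap had at most one guard, its two particles could be moved to the ends of one bond with at most one guard, contrary to \eqref{ineq}. So the core is separated. It is reduced by construction, and for $p>0$ it is anchored by Lemma \ref{lem-anchor}. Let $D$ be this datum.

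Divide each nonzero move of $V$ by its coefficient in $V(D)$. By (R1) the normalized $X_s$ and $Y_s$ are mutually inverse, and $X_s$ commutes with $Y_t$ for $s\neq t$. Ordering a closed path thus reduces it to one in which no bond is crossed in both directions. For a closed path, the net number of crossings is the same for all bonds of a track. It is therefore zero, trivially for $p=0$ and by Lemma \ref{lem-anchor} for $p>0$. So every normalized closed path is the identity. Hence $V$ is a direct sum of copies of $V(D)$, and $V\simeq V(D)$.
\end{proof}

\begin{theorem}\label{thm-all}
Every simple tame $\gl_n$-module is isomorphic to $V(D)$ for a balanced normal datum $D$.
\end{theorem}

\begin{proof}
For $p=0$ this is Proposition \ref{prop-core}. For $p>0$ we show by induction on the dimension that every simple finite dimensional system $V$ comes from a normal datum. The bounded case is Proposition \ref{prop-core}.

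Suppose that $V$ is not right bounded. Then $V=M_G(\tau)\otimes V(D')$ as in \eqref{prod}, with $D'$ normal and $X'_s=0$ on $G$. Add $G$ to $D'$ with a positive speed larger than all others. We must check (i) and (ii) of Definition \ref{def-datum} for each track $C$ of $G$.

Chain particles can always be placed off the flanks of a given bond. So a core particle or a particle of positive speed on $C$ could be raised in $V(D')$, which is excluded. Suppose that $C$ carries a particle of negative speed and has a bond $s$ without a wall. As $C$ has no core particle, the parts of the core above and below $C$ in its coset move independently. So both flanks of $s$ can be vacated at once. Then $X'_s\neq0$, which is again excluded. The new datum is therefore admissible.

Suppose that $V$ is right bounded but not left bounded. Then $V=M_G(\tau)\otimes V(D')$ as in \eqref{prod2}, with $Y'_s=0$ on $G$. As before, no track of $G$ carries a particle of $D'$ of speed $\leq0$. Suppose that one carries a particle $i$ of positive speed. The operators $Y_s$ of $V$ do not move $i$. Choose a homogeneous $v\neq0$ killed by all $X_s$, so that $V$ is generated from $v$ by the $Y_s$. The track has just two particles, so $i$ takes at most two positions in the states occurring in $v$. It then takes at most two positions in all of $V$, contradicting $p\geq3$. Thus we may add $G$ to $D'$ as the slowest chain, with negative speed.
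\end{proof}

\section{Isomorphisms, multiplicities and examples}\label{sec-appl}

\begin{definition}
Two normal data have the same \emph{type} if they have the same walls and the same $\B$, and their chains can be matched so as to preserve:
\begin{itemize}
\item[(i)] the tracks of each chain;
\item[(ii)] the order of the speeds of any two chains containing adjacent tracks;
\item[(iii)] the sign of the speed of each chain containing a track that carries a wall or is adjacent to a track with a core particle.
\end{itemize}
\end{definition}

\subsection{Proof of Theorem II}
By Theorem \ref{thm-all} it remains to determine the isomorphisms.

\emph{The module determines the type.} The tableau of the walls is the largest tableau contained in all tableaux of the support. So the support determines the walls and the positions of the unlabelled particles. It also determines the doubled tracks, as those on which two particles can share a site.

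On a doubled track in row $k$, only the faster particle is raised. The states with this particle at $y$ span the sum of the images of the words whose trace ends with $[k,y-1]$. Indeed, by the proof of Theorem \ref{thm-simple}, words act transitively on the positions of the chains of positive speed. Hence an isomorphism sends states to multiples of states and matches the faster particles of doubled tracks.

Consider two particles on adjacent tracks, or a particle on a track that is not doubled and a wall on that track. We claim that some nonzero move takes $i$ from the left of $j$ to the right of $j$ if and only if $\nu_i>\nu_j$. Necessity follows from \eqref{coeff} and the conventions. For sufficiency, raise $i$ if $\nu_i>0$ and lower $j$ otherwise, with all other chain particles off the flanks. So the module determines the order of the speeds in all these pairs. As the core is anchored, this determines the core, the chains and the type.

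\emph{The parameters are invariants.} Suppose that two data differ only in their parameters and give isomorphic modules. In \eqref{prod}, a word carrying $G$ once around by unguarded steps has just one nonzero eigenvalue, a fixed multiple of $\tau_G^p$. So the two values of $\tau_G$ agree. The isomorphism then commutes with $\End M\otimes1$ and induces an isomorphism of the factors $V'$. The same applies to \eqref{prod2}, and by induction all parameters agree.

\emph{The speeds matter only through the type.} Change the speeds without changing the type. If the order of $\nu_i,\nu_j$ is reversed, then $g(l_i-l_j)=\varphi_j(l_i)$ is finite and nonzero in all states. Up to constant signs, the change multiplies the moves taking $l_i-l_j$ from $\delta$ to $\delta+1$ by $g(\delta)^{\pm1}$, and the opposite moves by the inverse. Choose $c$ with $c^p=\prod_\delta g(\delta)$. Then $g(\delta)=c\,\theta(\delta+1)/\theta(\delta)$ for some function $\theta$ on the coset. After rescaling the states by the functions $\theta^{\pm1}$ for all such pairs, the only effect is to change the constants $\tau_i$, equally for the core particles of one track.

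Along a closed sequence of steps obeying (a), each track of the core has net displacement zero, and all particles of a chain have the same displacement. So a further rescaling makes $\tau_i=1$ except on the lowest particle of each chain. Thus, for a fixed choice of speeds, the parameters in $(\kk^\times)^r$ give every module of the given type exactly once. \qed

\subsection{Proof of Theorem III}
A state is determined by its tableau up to interchanging the two particles on doubled tracks. So the multiplicity of the tableau is $2^m$, where $m$ is the number of doubled tracks whose particles are on different sites. For $p=0$ there are no chains. Let $p>0$. Each wall contributes at least one entry to the top row, and a doubled track carries at least $p$ walls. Hence $m\leq\lfloor n/p\rfloor$.

If $m=\lfloor n/p\rfloor\geq1$, then $2m\leq n-1$. Take $n$ walls in row $n-1$ covering all bonds of $m$ tracks, and no core particles. Double each of these tracks by two one-track chains with speeds of opposite signs. Complete the rows by one-track chains in further distinct cosets. This datum is admissible and balanced, and its module has a multiplicity $2^m$. \qed

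\subsection{Noncritical tableaux}

\begin{corollary}\label{cor-char}
Let $p>0$ and let $D$ be balanced and normal, with $N$ chain particles. Then $\dim V(D)=p^N|\B|$. Moreover $N=0$ if and only if $E_{ij}^p$ acts by zero for all $i\neq j$.
\end{corollary}

\begin{proof}
The dimension is the number of states. If $N=0$, the system is bounded on both sides. So the $E_{ij}$ with $i\ne j$ are nilpotent, and the central elements $E_{ij}^p$ vanish. Conversely, if they vanish, then $V(D)$ is a module over the quotient of $U(\gl_n)$ by these elements and by elements $E_{ii}^p-E_{ii}-c_i$ with $c_i\in\kk$. This quotient is finite dimensional and graded by $\deg e_k=1$, $\deg f_k=-1$. The $X_s$ and $Y_s$ are images of elements of degrees $1$ and $-1$. So the system is bounded on both sides, and $N=0$ by Proposition \ref{prop-core} and Theorem II.
\end{proof}

A noncritical Gelfand-Tsetlin tableau defines a core, with walls $[n-1,z]$ for $z$ in the top row and with the other entries as particles. Over $\mathbb C$ the FRZ-condition implies that this core is separated, by the description of admissible sets of relations in \cite[Section 4]{FRZ}. The next statement therefore contains \cite[Theorem II]{FRZ}.

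\begin{corollary}\label{cor-unique}
Let $L$ be a noncritical Gelfand-Tsetlin tableau with separated core. The classical formulas, with guarded steps omitted, define a simple module $V(L)$ with basis $\B$ and multiplicities $1$. If $p=0$, it is the only simple tame module with $L$ in its support. If $p>0$ and the core is anchored, it is the only such module on which $E_{ij}^p=0$ for all $i\neq j$.
\end{corollary}

\begin{proof}
Existence is a case of Theorem I. Let $V$ be a module as in the uniqueness statements. Proposition \ref{prop-core} applies to both $V$ and $V(L)$, by the proof of Corollary \ref{cor-char} when $p>0$. In both modules the nonzero moves occur exactly at the poles of the $h_k$. For a tableau of $\B$, these are the unguarded bonds with an entry at exactly one end, so the direction of each move is forced. Hence $V$ has support $\B$, and $V\simeq V(L)$.
\end{proof}

\begin{example}
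Let $p>0$ and $0\leq d\leq n(p-1)$. Take the walls $[1,-1]$ and $[n-1,d]$. Put one particle in each row $k<n$ at $m_1+\dots+m_k$, where $0\leq m_i\leq p-1$ and $m_1+\dots+m_n=d$. The core is separated, and $\B$ is indexed by all such $(m_1,\dots,m_n)$. We obtain the degree $d$ part of $\kk[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. For $n\ge p+2$ all its tableaux are critical.
\end{example}

\begin{example}
Let $n=p=3$. Take the walls $[2,0]$, $[2,1]$, $[2,2]$, double their track, and add a one-track chain in row $1$ in another coset. We obtain a three-parameter family of simple tame modules of dimension $27$. Each has nine tableaux of multiplicity $1$ and nine of multiplicity $2$.
\end{example}

\end{document}
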